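# Exact scaling of the conservative model for synchronization in complex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conservative model of La Rocca, Braunstein and Macri, in which a random node hands one unit of load to its lowest neighbor. Simulations and a linearized mean-field equation suggested that on scale-free networks, $P(k)\sim k^{-\lambda}$, the steady-state roughness $W_s$ does not grow with the number of nodes $N$. We prove a stronger statement for the discrete model itself. For every $\lambda>2$, and more generally on the giant component of any supercritical random network with a bounded $(1+\epsilon)$-th degree moment, the heights have exponential tails uniformly in $N$. The largest fluctuation is therefore at most of order $\ln N$, and we show that this order is attained when the minimum degree is two. Conservation is essential. With non-conservative noise and minimum degree two, $W_s$ grows as a power of $N$ for $2<\lambda<5/2$, where only logarithmic growth had been reported.

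## I. Introduction

How well a distributed system stays synchronized depends both on its local rule and on the network that carries it. Load balancing among processors is a standard example. The load $h_i$ of node $i$ is viewed as the height of an interface, and imbalance is measured by the roughness $W$, the standard deviation of the heights. The system is scalable when the steady-state value $W_s$ stays bounded as it grows.

For the surface relaxation model (SRM) [1], which receives an external flux, Pastore y Piontti *et al.* [2] reported $W_s\sim\ln N$ on scale-free (SF) networks with $\lambda<3$. Torres *et al.* [3] later observed a crossover to a constant for $2.5<\lambda<3$. At $\lambda=2.4$, Yoo and Lee [4] found algebraic growth for minimum degree one and logarithmic growth for minimum degree two. They traced the difference to low-degree nodes around hubs.

La Rocca, Braunstein and Macri [5] considered a model without external flux and concluded that $W_s$ is independent of $N$ for any $\lambda$. Their evidence was numerical for $N\le4096$, supported by a linearized mean-field equation that assumes a large minimum degree. We know of no proof of this conclusion.

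Rigorous bounds exist for other token-exchange rules on expanders, notably those of Ghosh *et al.* [6], whose level-by-level use of expansion we adopt. They do not apply here, for two reasons. First, a transfer between nearly equal heights increases the fluctuations. Second, SF networks with minimum degree two are not expanders. They contain chains of length of order $\ln N$, and for $\lambda<3$ a few hubs can cut off a much larger number of low-degree nodes.

In this paper we treat the discrete model without approximation (Section II). We split the network into an expanding part and small blocks (Section III), in the spirit of Virág's islands [7] and the decorated expanders of Benjamini, Kozma and Wormald [8]. We derive balance inequalities for both parts (Section IV) and close them to obtain exponential tails (Section V). We then find the order of the largest fluctuation (Section VI) and compare with the SRM (Section VII).

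## II. The discrete model and its scaling behavior

We use the Molloy–Reed (MR) construction [9]: node $i$ receives $k_i$ stubs, and all stubs are paired uniformly at random. Loops and repeated links are ignored by the dynamics. We assume that the empirical degree distribution converges to $P(k)$ and that, for some $\epsilon>0$,

$$
\sup_N\frac1N\sum_i k_i^{1+\epsilon}<\infty,\qquad \sum_k k(k-2)P(k)>0. \tag{1}
$$

The second sum may be infinite. By the law of large numbers, this covers degrees drawn independently from $P(k)\propto k^{-\lambda}$ with $\lambda>2$, $k_{min}\ge2$ and any diverging cutoff $k_{max}$. The model runs on the largest component $G$, which has $n$ nodes.

Each node has a Poisson clock of rate one. When the clock of $i$ rings, let $j$ be its lowest neighbor. If $h_j<h_i$, one unit moves from $i$ to $j$. If $h_j>h_i$, nothing happens. Ties may be resolved by any fixed rule. This is the model of Ref. [5] in continuous time. We subtract the conserved mean, so that $\sum_i h_i=0$.

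Only finitely many configurations are reachable from a given one (Section IV), so the law of the heights converges to a steady state. We write $\mathbb E$ and $\mathbb P$ for this law, with the network and the initial heights fixed, and put $W_s^2=\mathbb E\,\frac1n\sum_i h_i^2$.

The abbreviation *whp* means with probability tending to one over the network, and over the initial heights when these are random. Positive constants $C,c$ do not depend on $N$ and may change from line to line.

**Theorem 1.** *Under (1), whp the steady state reached from every initial configuration satisfies*

$$
\frac1n\sum_i\mathbb P(|h_i|>x)\le Ce^{-cx}\qquad\text{for all }x\ge0. \tag{2}
$$

*In particular $W_s\le C$, every moment of the height distribution is bounded, and $\mathbb E\max_i|h_i|\le C\ln N$.*

**Theorem 2.** *Suppose in addition that all degrees are at least two, that $P(2)>0$, and that the initial heights are independent and uniform in $[-1/2,1/2]$, as in Ref. [5]. Then whp*

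$$
\tfrac1{12}-o(1)\le W_s^2\le C,\qquad c\ln N\le\mathbb E\big(\max_i h_i-\min_i h_i\big)\le C\ln N .
$$

In the SRM, a ring at $i$ deposits one unit on the lowest node among $i$ and its neighbors. Heights are again measured from their mean.

**Theorem 3.** *Draw the degrees independently from $P(k)\propto k^{-\lambda}$, $2\le k\le k_{max}$, where $k_{max}\ge N^a$ and $0<a\le1/(\lambda-1)$. Fix $0<b<a$. Then whp the SRM satisfies*

$$
W_s^2\ge cN^{b(10-4\lambda)}\quad(2<\lambda<5/2),\qquad W_s^2\ge c\ln N\quad(\lambda=5/2).
$$

## III. Decomposition of the network

For a set $U$ of nodes, let $\mathrm{vol}(U)=\sum_{i\in U}k_i$, and let $\partial U$ be the set of nodes outside $U$ with a neighbor in $U$. Hölder's inequality and (1) give

$$
\mathrm{vol}(U)\le CN(|U|/N)^\gamma,\qquad \gamma=\epsilon/(1+\epsilon). \tag{3}
$$

We use the following result of Bollobás and Riordan [10, Theorem 2]. Let $P$ have finite mean and give positive weight to some $k\ge3$. Let $N_k$ count the nodes of degree $k$. For each $\zeta>0$ there is $\delta_0>0$ such that, if $N>1/\delta_0$ and $\sum_k k|N_k/N-P(k)|<\delta_0$, then with probability at least $1-2e^{-\delta_0N}$:

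- the largest component has between $(\rho-\zeta)N$ and $(\rho+\zeta)N$ nodes;
- every other component has fewer than $\zeta N$ nodes.

Here $\rho$ depends only on $P$. It is positive under (1), and equals one if $P(0)=P(1)=0$.

**Lemma 1.** *For each $\zeta>0$ there is $\delta>0$ such that, whp, deleting any set of at most $\delta n$ nodes from $G$ leaves a component with more than $(1-\zeta)n$ nodes.*

*Proof.* Fix a set $X$ of at most $\delta N$ nodes and reveal the links that touch it. The remaining links form an MR network whose degrees have changed at no more than $|X|+\mathrm{vol}(X)$ nodes. By (3), applied twice, the volume of these nodes is a fraction of $N$ that vanishes with $\delta$.

The quoted theorem therefore applies with the same $\delta_0$ for all small $\delta$. For small $\delta$ there are fewer than $e^{\delta_0N/2}$ choices of $X$. Hence whp every such deletion leaves a component of size arbitrarily close to $\rho N$, and that component must lie in $G$. ∎

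**Lemma 2.** *There are $K,\theta,\delta_1,A>0$ such that the following holds whp, a hub being a node of degree greater than $K$. Let $U$ be a set of at most $\delta_1N$ nodes of positive degree that induces $r\ge1$ components. If at most $\theta|U|/2$ links join $U$ to non-hubs outside $U$, then*

$$
\mathrm{vol}(U)\le A\,r\ln(eN/r).
$$

*Proof.* Choose a root in each component of $U$ and declare the stubs of the roots active. At each step, reveal the partner of the first active stub and deactivate both. A node is *fresh* if it is not a root and has not been met before. If the partner belongs to a fresh node of $U$, activate the other stubs of that node.

The exploration lasts $m$ steps, where $m$ is the number of links touching $U$. Thus $\mathrm{vol}(U)/2\le m\le\mathrm{vol}(U)$. Let $\mathcal R$ be the set of steps whose partner lies outside $U$. Given the roots and $\mathcal R$, the exploration can be run without knowing $U$. We fix the roots, $m$ and $\mathcal R$, and bound the probability that they arise from a set $U$ as in the statement.

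Choose $K_0$ with $\sum_k k(\min(k,K_0)-2)P(k)>0$. Put $\xi_s=\min(k,K_0)-2$ if step $s$ meets a fresh node of degree $k$, and $\xi_s=-2$ otherwise. At most $r+m$ nodes are not fresh. By (3), for small $\delta_1$ their volume is so small that each $\xi_s$ has conditional mean at least a constant $\mu>0$.

By the Azuma–Hoeffding inequality, the probability of lasting $m$ steps with $\sum_s\xi_s\le\mu m/2$ is at most $e^{-c_0m}$, where $c_0=\mu^2/(2K_0^2)$. Also, each step meets a hub with conditional probability at most $q$, where $q\to0$ as $K\to\infty$.

The number of active stubs changes by at least $\xi_s$ at a step outside $\mathcal R$, and by at least $\xi_s-K_0$ at a step of $\mathcal R$. It ends at zero, so $\sum_s\xi_s\le K_0|\mathcal R|$. There are two cases.

- *$|\mathcal R|\le2\theta m$.* For small $\theta$ this forces $\sum_s\xi_s\le\mu m/2$, and there are at most $e^{c_0m/2}$ such sets $\mathcal R$. Their total probability is at most $e^{-c_0m/2}$.
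- *$|\mathcal R|>2\theta m$.* Then more than $\theta m$ steps meet hubs, because $\theta|U|/2\le\theta m$. Summed over $\mathcal R$, the probability is at most $4^mq^{\theta m}$, which is below $e^{-c_0m/2}$ for large $K$.

There are at most $e^{r\ln(eN/r)}$ choices of roots, and $r\le2m$. So the probability that some $U$ has $m\ge(4/c_0)\,r\ln(eN/r)$ is at most

$$
\sum_{m\ge(4/c_0)\ln N}4m\,e^{-c_0m/4}=o(1).
$$

Take $A=8/c_0$. ∎

**Proposition 3.** *There is $\kappa>0$ such that whp $G$ has a partition into sets $Z$, $B=\partial Z$ and $Q$ with the following properties.*

*(a) $|Z\cup B|\le0.005\,n$.*

*(b) $|\partial Z'|\ge|B|+\kappa|Z'\setminus Z|$ whenever $Z\subseteq Z'$ and $|Z'|\le0.995\,n$.*

*(c) For every $\ell\ge1$, at most $Cne^{-c\ell}$ nodes lie in components of $Z$ with more than $\ell$ nodes.*

*Proof.* Take $\zeta=\min(0.005,\delta_1)$ in Lemma 1, and put $\kappa=\min(\delta,\theta/(2K))$. Let $Z$ minimize $|\partial Z|-\kappa|Z|$ among subsets of $G$ with at most $0.995\,n$ nodes. Then (b) is immediate.

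Comparison with the empty set gives $|B|\le\delta n$. The large component of $G-B$ is too big to lie inside $Z$, so it is disjoint from $Z$. Hence $|Z\cup B|<\zeta n$, which gives (a).

For (c), let $B_0$ be the set of non-hubs in $B$. Let $U$ be the union of those components induced by $Z\cup B_0$ that have more than $\ell$ nodes. Removing $U\cap Z$ from $Z$ removes $U\cap B_0$ from the boundary and adds nothing to it. By minimality, $|U\cap B_0|\le\kappa|U|$.

Every link from $U$ to a non-hub outside $U$ starts in $U\cap B_0$. There are thus at most $K\kappa|U|\le\theta|U|/2$ such links, and Lemma 2 applies with $r\le|U|/\ell$. Now use the elementary bound $r\ln(eN/r)\le yr+Ne^{-y}$ with $y=\ell/(2A)$. It gives

$$
|U|\le\tfrac12|U|+ANe^{-\ell/(2A)},
$$

which proves (c). ∎

From now on we fix a network with this partition and with $n\ge\rho N/2$. No link joins $Q$ to $Z$.

## IV. Derivation of the balance inequalities

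Let $\Delta_if$ be the change in a function $f$ of the heights when the clock of $i$ rings. In the steady state,

$$
\mathbb E\sum_i\Delta_if=0. \tag{4}
$$

We write $x_\pm=\max(\pm x,0)$.

### A. A potential that internal transfers cannot raise

For a set $\Gamma$ of $s$ nodes and a level $z$, define

$$
\phi_{\Gamma,z}(h)=\max_{U\subseteq\Gamma}\Big[\sum_{i\in U}(h_i-z)-|U|(s-|U|)\Big]. \tag{5}
$$

The penalty reflects the bounded spreading of chips in the game of Anderson *et al.* [11], where two chips at one site move apart.

**Lemma 4.**

*(i) A transfer from $i\in\Gamma$ to $j\in\Gamma$ with $h_j\le h_i$ does not raise $\phi_{\Gamma,z}$.*

*(ii) Adding a unit at $j\in\Gamma$ raises it by at most one, and not at all if $h_j\le z-s$.*

*(iii) Removing a unit at $i\in\Gamma$ does not raise it, and lowers it by one if $h_i\ge z+s$.*

*Proof.* Let $v(U)$ be the bracket in (5) before the transfer. The transfer raises the bracket only when $j\in U$ and $i\notin U$, and then by one. For such a set,

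$$
v(U\cup\{i\})+v(U\setminus\{j\})=2v(U)+(h_i-h_j)+2 .
$$

So the maximum was already at least $v(U)+1$, which proves (i).

Adding one node to $U$ changes the penalty by at most $s-1$ in absolute value. Hence a node of height at most $z-s+1$ can be dropped from a maximizing set, and a node of height at least $z+s-1$ can be included in one. Applying this after the addition or removal gives (ii) and (iii). ∎

Take $\Gamma=G$, and let $z$ be the largest initial height. Then $\phi_{G,z}$ stays zero, so $h_i\le z+n$ at all times. Since the total height is conserved, only finitely many configurations are reachable, as claimed in Section II.

### B. The expanding part

For an integer $\ell\ge2$, let $\pi(\ell)$ be the probability that at least $0.99\,n$ nodes lie above $\ell$, or at least $0.99\,n$ lie below $-\ell$. Put

$$
\omega(\ell)=e^{-c_1\ell}+\pi(\ell),
$$

where $c_1>0$ is smaller than both $\frac12\ln(1+\kappa)$ and the exponent in Proposition 3(c). Define

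$$
\begin{aligned}
S(x)&=\{q\in Q:h_q>x\},\\
Y(x)&=\{v\in S(x)\cup B:\text{all neighbors of $v$ in $Q$ belong to }S(x)\},\\
R(x)&=\{v\in Q\cup B:h_v<-x\},\\
Y'(x)&=\{q\in Q:\text{$q$ or one of its neighbors belongs to }R(x)\}.
\end{aligned}
$$

**Lemma 5.** $\mathbb E|Y(2\ell)|+\mathbb E|R(2\ell)|\le Cn\,\omega(\ell)$.

*Proof.* First take $f=\sum_{q\in Q}(h_q-x-1)_+$. A transfer can add to $f$ only if its receiver is in $S(x)$. The receiver is the lowest neighbor of the sender, so the sender is then in $Y(x)$. A node of $S(x+2)$ that sends removes one from $f$. If it does not send, it is a local minimum and belongs to $Y(x)$. In all cases

$$
\Delta_vf\le\mathbf 1_{v\in Y(x)}-\mathbf 1_{v\in S(x+2)} .
$$

Next take $f=\sum_{v\in Q\cup B}(-x-1-h_v)_+$. Only senders in $R(x)$ can add to $f$. If a node of $Y'(x+2)$ sends, its receiver is in $R(x+2)$, which removes one from $f$. If it does not send, it belongs to $R(x)$. Thus

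$$
\Delta_vf\le\mathbf 1_{v\in R(x)}-\mathbf 1_{v\in Y'(x+2)} .
$$

By (4),

$$
\mathbb E|S(x+2)|\le\mathbb E|Y(x)|,\qquad \mathbb E|Y'(x+2)|\le\mathbb E|R(x)|. \tag{6}
$$

Now let $x\ge\ell$, and suppose that the event defining $\pi(\ell)$ fails. By Proposition 3(a), the sets $Z\cup Y(x)$ and $Z\cup R(x)$ have at most $0.995\,n$ nodes. Their boundaries lie in $(B\cup S(x))\setminus Y(x)$ and $(B\cup Y'(x))\setminus R(x)$, respectively. Proposition 3(b) then gives

$$
(1+\kappa)|Y(x)|\le|S(x)|,\qquad(1+\kappa)|R(x)|\le|Y'(x)|. \tag{7}
$$

By (6) and (7), both $\mathbb E|S(x)|$ and $\mathbb E|R(x)|$ obey

$$
a(x+2)\le\frac{a(x)}{1+\kappa}+n\pi(\ell)\qquad(x\ge\ell).
$$

Iterate $\lfloor\ell/2\rfloor$ times, and use (7) once more to pass from $S$ to $Y$. ∎

### C. The blocks

Fix $\ell\ge2$. A *block* is a component of $Z$ with at most $\ell$ nodes. Let $X$ be the set of nodes that lie in no block. The outside neighbors of a block are in $B\subseteq X$. Define

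$$
\Phi_z=\sum_{\text{blocks }\Gamma}\phi_{\Gamma,z}+\sum_{v\in X}(h_v-z-\ell-1)_+,\qquad D_z=\{i:\Delta_i\Phi_z=-1\}.
$$

The shift in the second sum ensures that a transfer out of a block never raises $\Phi_z$. This matters because a single hub may be attached to very many blocks.

**Lemma 6.**

*(i) If $|z|\ge4\ell$, then $\mathbb E|D_z|\le Cn\,\omega(\ell)$.*

*(ii) $D_z$ contains every node of height at least $z+2\ell$ that has a neighbor of height at most $z-\ell$.*

*(iii) Let $z_0$ be an integer. A block with one node below $z_0-\ell$ and another above $z_0+3\ell$ meets $D_z$ for some integer $z\in[z_0,z_0+2\ell]$.*

*Proof.* View a transfer from $i$ to $j$ as a removal followed by an addition. Lemma 4 gives two facts.

- The removal never raises $\Phi_z$. It lowers $\Phi_z$ by one if $h_i\ge z+2\ell$, or if $i$ is in a block and $h_i\ge z+\ell$.
- The addition raises $\Phi_z$ by at most one. It does not raise it if $h_j\le z-\ell$, or if $j\in X$ and $h_j\le z+\ell$.

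Statement (ii) follows at once.

Transfers inside a block do not raise $\Phi_z$, by Lemma 4(i). Transfers from a block to $X$ do not raise it either, since $h_j>z+\ell$ implies $h_i>z+\ell$. So $\Delta_i\Phi_z>0$ requires that $i\in X$, that $h_i<z+2\ell$, and that $i$ and all its neighbors lie above $z-\ell$.

Such a node lies in a component of $Z$ with more than $\ell$ nodes, or else in $Y(2\ell)$ when $z\ge4\ell$ and in $R(2\ell)$ when $z\le-4\ell$. Equation (4), Lemma 5 and Proposition 3(c) give (i).

For (iii), order the heights in the block as $h_{(1)}\ge\dots\ge h_{(s)}$. Then $\phi_{\Gamma,z}=\max_{0\le k\le s}g_k(z)$, where

$$
g_k(z)=h_{(1)}+\dots+h_{(k)}-kz-k(s-k).
$$

This convex function of $z$ has at most $s\le\ell$ corners. So some integer $z\in[z_0,z_0+2\ell]$ is at distance at least one from every corner. A single line $g_k$ is then maximal on $[z-1,z+1]$. The slopes are distinct integers, so $g_k(z)\ge g_{k'}(z)+1$ for all $k'\ne k$.

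The block has nodes above $z+\ell$ and below $z-\ell$, so $0<k<s$. Taking $k'=k\pm1$ gives

$$
h_{(k)}\ge z+s-2k+2,\qquad h_{(k+1)}\le z+s-2k-2 .
$$

By connectivity, one of the $k$ highest nodes, say $i$, is adjacent to one of the other $s-k$. It therefore sends to a node of height at most $h_{(k+1)}$, which is at most $z+\ell$.

Because of the gap between $h_{(k)}$ and $h_{(k+1)}$, this transfer lowers $g_k$ by one and raises no $g_{k'}$. If the receiver is in $X$, its term in $\Phi_z$ does not change. Hence $i\in D_z$. ∎

## V. Steady-state roughness

We now prove Theorem 1. Let $u(x)$ be the fraction of nodes with $|h_i|>x$. Let $F$ be the union of

- the components of $Z$ with more than $\ell$ nodes;
- the sets $Y(2\ell)$ and $R(2\ell)$;
- the sets $D_z$ for integers $z$ with $4\ell\le|z|\le12\ell$.

By Proposition 3(c) and Lemmas 5 and 6, $\mathbb E|F|\le C\ell n\,\omega(\ell)$.

Consider a node $v\in(Q\cup B)\setminus F$. It has $h_v\ge-2\ell$. It also has $h_v<6\ell$. Otherwise, being outside $Y(2\ell)$, it would have a neighbor of height at most $2\ell$ and would belong to $D_{4\ell}$.

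Next consider a block that neither contains nor is adjacent to a node of $F$. Choose a link from a node $i$ of the block to a node $v\in B$. By Lemma 6(ii), $i\notin D_{7\ell}$ gives $h_i<9\ell$, and $v\notin D_{-4\ell}$ gives $h_i>-5\ell$. Lemma 6(iii), with $z_0=10\ell$ and with $z_0=-8\ell$, then shows that the whole block lies between $-9\ell$ and $13\ell$.

At most $2\,\mathrm{vol}(F)$ blocks contain or are adjacent to a node of $F$. Hence $n\,u(16\ell)\le3\ell\,\mathrm{vol}(F)$. With $p=1/\gamma$, Eq. (3) yields

$$
\mathbb E\,u(16\ell)^p\le C\ell^{p+1}\big[e^{-c_1\ell}+\pi(\ell)\big]. \tag{8}
$$

It remains to bound $\pi(\ell)$. We use conservation: if almost all nodes are displaced in one direction, the remaining ones must be displaced much further in the other.

Suppose that $0.99\,n$ nodes lie above $\ell$; the opposite case is symmetric. At most $0.01\,n$ heights are negative, and all heights sum to zero. Therefore

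$$
0.99\,\ell\le\frac1n\sum_i(h_i)_-\le0.32\,\ell+\ell\sum_{j\ge1}2^{j+4}\,u(2^{j+4}\ell).
$$

This forces $u(2^{j+4}\ell)>4^{-(j+4)}$ for some $j\ge1$. Markov's inequality and (8), applied at scale $2^j\ell$, give

$$
\pi(\ell)\le C\sum_{j\ge1}4^{jp}(2^j\ell)^{p+1}\big[e^{-c_12^j\ell}+\pi(2^j\ell)\big]. \tag{9}
$$

Choose $\ell_0$, independent of $N$, such that for all $\ell\ge\ell_0$

$$
C\sum_{j\ge1}4^{jp}(2^j\ell)^{p+1}e^{-c_1(2^j-1)\ell}\le\tfrac12 .
$$

The number $M=\sup_{\ell\ge\ell_0}e^{c_1\ell}\pi(\ell)$ is finite, because the state space is finite. By (9), $M\le(1+M)/2$, so $M\le1$.

Inserting this in (8) and using Jensen's inequality, we obtain

$$
\mathbb E\,u(16\ell)\le\big(C\ell^{p+1}e^{-c_1\ell}\big)^\gamma\qquad(\ell\ge\ell_0),
$$

which implies (2). Integration gives the moment bounds, and a union bound over the nodes gives $\mathbb E\max_i|h_i|\le C\ln N$. ∎

## VI. Chains and the largest fluctuation

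The fractional parts of the heights never change. We show that along a chain they can act as a ratchet that maintains a slope. Put $\alpha=10^{-4}$.

**Lemma 7.** *Let $0,1,\dots,m+1$ be a path of nodes of degree two, and suppose that the fractional part of each $h_{i+1}-h_i$ lies in $(0,\alpha)$. Let $J$ be the mean net current from $i+1$ to $i$, which does not depend on $i$ in the steady state. If $J\le0$ and $m$ is large, then $\max_i\mathbb E|h_i|\ge m/4000$.*

*Proof.* Write $h_i=g_i+w_i$, with $g_i$ an integer, $w_0\in[0,1)$ and $w_{i+1}-w_i\in(0,\alpha)$. Put $s_i=g_{i+1}-g_i$ and

$$
\beta=1+\mathbb E\big(|g_0|+|g_1|+|g_m|+|g_{m+1}|\big).
$$

For $1\le i\le m$, let $(x,y)=(s_{i-1},s_i)$. The table gives the action of node $i$, its leftward current $j_i$, and the resulting change $e_i$ in $\frac12\sum_k g_k^2$.

| Condition | Action | $j_i$ | $e_i$ |
|---|---|---|---|
| $x\ge0$, $x+y\ge0$ | sends to $i-1$ | $1$ | $1-x$ |
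| $y\le-1$, $x+y\le-1$ | sends to $i+1$ | $-1$ | $1+y$ |
| $x\le-1$, $y\ge0$ | none | $0$ | $0$ |

Say that there is a *defect* at $i$ if $y\le-2$, or if $y=-1$ and $x\ge1$. Let $\chi_i$ be its indicator. Then

$$
x_+-y_-+e_i-j_i\le-\chi_i. \tag{10}
$$

Indeed, the left side equals $-y_-$ in the first row, is at most $1-|y|$ in the second, and is zero in the third.

Sum (10) over $i$ and take means.

- The terms $x_+-y_-$ telescope, and their total has mean at least $-2\beta$.
- Equation (4), applied to $\frac12\sum_{i=1}^m g_i^2$, gives $|\mathbb E\sum_i e_i|\le2\beta$.
- We have $\mathbb E\sum_i j_i\le(m-1)J+1\le1$.

Hence

$$
\sum_i\mathbb E\chi_i\le5\beta. \tag{11}
$$

We next show that defects are frequent. Let $i$ be at distance at least six from the ends. Suppose that $s_i\le0$ and that there is no defect within distance three of $i$. We claim that a single ring creates one there.

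Two patterns are relevant.

1. If $s_k=0$ and $s_{k+1}\ge0$, a ring at $k+1$ makes $s_k=-2$.
2. If $s_k=-1$, then $s_{k-1}\in\{-1,0\}$, and a ring at $k$ turns $(s_{k-1},s_k,s_{k+1})$ into $(s_{k-1}-1,\,1,\,s_{k+1}-1)$. This creates a defect if $s_{k-1}=-1$, if $s_{k+1}\le0$, or if $s_{k-2}\ge1$.

One of these patterns occurs with $k=i$ or $k=i+1$. The only case left open has $s_k=-1$, $s_{k-1}=0$ and $s_{k-2}\in\{0,-1\}$. Then pattern 1 or pattern 2 occurs at $k-2$ and creates a defect, because $s_{k-1}=0$. This proves the claim.

Only five clocks can change $\chi_k$, so defects at $k$ are destroyed at rate at most $5\,\mathbb E\chi_k$. In the steady state they are created at the same rate. Therefore

$$
\mathbb P(s_i\le0)\le6\sum_{|k-i|\le3}\mathbb E\chi_k. \tag{12}
$$

Finally, node $i+1$ sends to $i$ whenever $s_i,s_{i+1}\ge1$. Since $J\le0$, it does so no more often than $i$ sends to $i+1$, which requires $s_i\le0$. So

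$$
1\le2\,\mathbb P(s_i\le0)+\mathbb P(s_{i+1}\le0).
$$

Summing over $i$ and using (11) and (12) gives $\beta\ge m/630-O(1)$. On the other hand, $\beta\le4\max_i\mathbb E|h_i|+4\alpha m+O(1)$. The lemma follows. ∎

*Proof of Theorem 2.* The upper bounds come from Theorem 1. Heights change by integers, so $|h_i|$ is at least the distance from its initial value to the nearest integer. The law of large numbers gives $W_s^2\ge1/12-o(1)$.

Call a path of $2m+3$ nodes of degree two a *trap* if each half, read from its outer end, satisfies the condition on fractional parts in Lemma 7. The currents of the two halves are $J$ and $-J$, so the lemma applies to one of them. Since the heights sum to zero, $\max_i h_i-\min_i h_i\ge\max_i|h_i|$. It therefore suffices to find a trap in $G$ with $m=\lfloor c\ln N\rfloor$.

Start at an untouched node of degree two and reveal a path from it, stopping at the first failure. Make up to $\sqrt N$ such trials. Each step reaches an untouched node of degree two with probability at least a constant $q_0>0$. That node has a suitable initial height with probability $\alpha$. For small $c$, each trial therefore succeeds with conditional probability at least $(q_0\alpha)^{2m+2}\ge N^{-1/4}$. Whp some trial succeeds, and we stop there.

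To complete the pairing, first pair all remaining stubs except the two free stubs of the trap. Then, except with probability $O(1/N)$, insert the trap into a uniformly chosen new link. This produces the uniform pairing. Since $\rho=1$, Ref. [10] and Eq. (3) show that whp all but $o(N)$ of the new links lie in one component. So whp the trap lies in $G$. ∎

## VII. Comparison with non-conservative noise

Consider the SRM. Let $y_i$ be the height of $i$ measured from the mean, and let $\sigma(i)$ be the node that receives the unit when $i$ rings. The drift of $\sum_i y_i^2$ is

$$
n-1-2\sum_i(h_i-h_{\sigma(i)})\le n-1-2\big(\max_i h_i-\min_i h_i\big),
$$

where the inequality uses connectivity. Foster's criterion shows that the law of $y$ converges to a steady state. We may assume that $W_s<\infty$. Every node then grows at mean rate one.

**Lemma 8.** *Let $I$ be a set of pairwise non-adjacent nodes of $G$ whose neighbors all lie in a set $H$, with $|I|\ge16|H|$. Then in the SRM*

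$$
\sum_{v\in I}\mathbb E\,y_v^2\ge2^{-16}\,|I|^3/|H|^2 .
$$

*Proof.* Put $\eta=|H|/|I|$, and run the stationary process for a time $\tau=(16\eta)^{-2}\ge1$. The growth of $v\in I$ equals the number $\nu_v$ of rings of its own clock, minus the units it sends to $H$, plus the units it receives from $H$.

The set $H$ grows at rate $|H|$ and rings at rate $|H|$. So the two corrections, summed over $I$, have total mean at most $2|H|\tau$.

The Poisson variable $\nu_v$ has variance $\tau$ and fourth central moment $\tau+3\tau^2$. Hölder's inequality gives $\mathbb E|\nu_v-\tau|\ge\sqrt\tau/2$. The growth of the mean height differs from $\tau$ by at most $\sqrt{\tau/n}\le\sqrt\tau/4$ on average. By stationarity,

$$
\frac2{|I|}\sum_{v\in I}\mathbb E|y_v|\ge\frac1{|I|}\sum_{v\in I}\mathbb E|y_v(\tau)-y_v(0)|\ge\frac{\sqrt\tau}4-2\eta\tau=\frac1{128\,\eta}.
$$

The Cauchy–Schwarz inequality completes the proof. ∎

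*Proof of Theorem 3.* Let $k$ range over the powers of two in $[N^{b/2},N^b]$. Let $H_k$ be the set of nodes with degree in $[k,2k)$. Let $I_k$ be the set of nodes of degree two whose links both go to $H_k$. Binomial concentration gives $|H_k|\asymp Nk^{1-\lambda}$ whp for all these $k$.

Condition on the degrees, and put $V=\mathrm{vol}(H_k)$ and $L=\sum_i k_i$. A node of degree two belongs to $I_k$ with probability

$$
\frac{V(V-1)}{(L-1)(L-3)}\asymp k^{4-2\lambda}.
$$

Two given nodes both belong to $I_k$ with probability at most $1+O(1/N)$ times the square of this. Chebyshev's inequality then gives $|I_k|\asymp Nk^{4-2\lambda}$ whp for all these $k$. In particular, $|I_k|/|H_k|\to\infty$.

Lemma 2 with $r=1$ shows that every component other than $G$ has volume $O(\ln N)$. Hence $H_k$ and $I_k$ lie in $G$. By Lemma 8, the set $I_k$ contributes to $W_s^2$ at least

$$
c\,\frac{|I_k|^3}{N|H_k|^2}\asymp k^{10-4\lambda}.
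$$

For $\lambda<5/2$, take the largest $k$. For $\lambda=5/2$, add the contributions of the disjoint sets $I_k$, whose number is of order $\ln N$. ∎

## VIII. Summary

We have proved that the conservative model has bounded roughness on SF networks for every $\lambda>2$. The result holds for the full nonlinear rule, for every initial configuration, and for general supercritical degree distributions satisfying (1). It also gives exponential tails for the heights. For minimum degree two and random initial heights, the gap between the most and least loaded nodes is of exact order $\ln N$, which the roughness does not detect.

Nodes attached only to hubs explain the contrast with the SRM. Under conservative noise, transfers among these nodes cannot raise the potential (5). Under non-conservative noise, they accumulate fluctuations faster than the hubs can remove them. With the natural cutoff and $2<\lambda<5/2$, this gives $W_s\ge N^{(5-2\lambda)/(\lambda-1)-o(1)}$. The logarithmic growth reported in Refs. [2, 4] therefore cannot be asymptotic in that range.

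We have not computed the limit of $W_s$ or the finite-size corrections fitted in Ref. [5]. The case $\lambda\le2$ is not covered, and we have not proved that the SRM is bounded for $\lambda>5/2$, as the simulations of Ref. [3] suggest.

## References

[1] F. Family, J. Phys. A **19**, L441 (1986).

[2] A. L. Pastore y Piontti, P. A. Macri and L. A. Braunstein, Phys. Rev. E **76**, 046117 (2007).

[3] D. Torres, M. A. Di Muro, C. E. La Rocca and L. A. Braunstein, *Synchronization in scale free networks: The role of finite size effects*, arXiv:1505.02751.

[4] H.-H. Yoo and D.-S. Lee, *Relevance of the minimum degree to dynamic fluctuation in strongly heterogeneous networks*, arXiv:1802.08426.

[5] C. E. La Rocca, L. A. Braunstein and P. A. Macri, *Conservative model for synchronization problems in complex networks*, arXiv:1202.3053.

[6] B. Ghosh *et al.*, *Tight analyses of two local load balancing algorithms*, SIAM J. Comput. **29**, 29 (1999).

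[7] B. Virág, *Anchored expansion and random walk*, Geom. Funct. Anal. **10**, 1588 (2000).

[8] I. Benjamini, G. Kozma and N. Wormald, *The mixing time of the giant component of a random graph*, arXiv:math/0610459.

[9] M. Molloy and B. Reed, Random Struct. Algorithms **6**, 161 (1995).

[10] B. Bollobás and O. Riordan, *An old approach to the giant component problem*, arXiv:1209.3691.

[11] R. Anderson, L. Lovász, P. Shor, J. Spencer, É. Tardos and S. Winograd, *Disks, balls, and walls: analysis of a combinatorial game*, Amer. Math. Monthly **96**, 481 (1989).
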